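\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Linop}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rg}{rg}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\scalar}[2]{(#1\mid #2)}

\newlist{romanenum}{enumerate}{1}
\setlist[romanenum]{label=\textup{(\roman*)},ref=\textup{(\roman*)},itemsep=0em,topsep=1ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

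\title[Cayley transforms and von Neumann's theorem]{Cayley transforms and von Neumann's theorem\\ for operator ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ter Elst and Sauter proved that an operator range $\cR$ in a Hilbert space of arbitrary dimension satisfies $U\cR\cap\cR=\{0\}$ for some unitary operator $U$ precisely when $\dim K\le\dim K^\perp$ for all closed subspaces $K\subset\cR$. This generalises a theorem of von Neumann on domains of self-adjoint operators.

We give a short and elementary proof. In infinite dimensions $U$ is the Cayley transform of $VT^*-TV^*$, where $T$ is any bounded operator with range $\cR$ and $V$ is an isometry whose range meets $\cR$ only in $0$. The proof needs neither the spectral theorem nor the separable case.
\end{abstract}

\maketitle

\section{Introduction}

In 1929 von Neumann discovered that two unitarily equivalent self-adjoint operators can have domains with no nonzero vector in common. He showed, moreover, that in a separable space only boundedness can prevent this.

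\begin{theorem}[{\cite[Satz~18]{vN29}}]\label{thm:vN}
For every unbounded self-adjoint operator $A$ in a separable complex Hilbert space one can find a unitary operator $U$ with $D(U^*AU)\cap D(A)=\{0\}$.
\end{theorem}

Such a domain is an \emph{operator range}, that is, the range of a bounded operator on the space. Dixmier~\cite{Dix49} reproved the theorem from this point of view by reducing it to one particular operator range; see also~\cite[Theorem~3.6]{FW71}. Ter Elst and Sauter showed that separability cannot be dropped, and they characterised the operator ranges $\cR$ in a general Hilbert space for which $U\cR\cap\cR=\{0\}$ can be achieved~\cite[Theorem~4.6]{tES16}. The purpose of this note is to give a simpler proof of their characterisation, which is stated in full as Theorem~\ref{thm:main}.

The proof in~\cite{tES16} follows Dixmier's strategy. By the spectral theorem $\cR$ is described by a sequence of orthogonal subspaces. This sequence is rearranged, in several cases and steps, until it describes a larger range that is unitarily equivalent to a direct sum of copies of a separable model. The model is then treated by a Baire category argument of Israel~\cite{Isr04}.

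Further equivalent conditions have been found since. Arlinski\u{\i}~\cite[Theorem~5.1]{Arl15} obtained several for domains of self-adjoint operators by means of parallel addition. The work closest to ours is that of Niemiec~\cite[Sections~2 and~3]{Nie20}. For a dense operator range $\cR$ in an infinite-dimensional space $H$ he showed that $U$ exists if and only if some closed subspace $Z$ with $\dim Z=\dim H$ satisfies $Z\cap\cR=\{0\}$. He obtains such subspaces from spectral theory and decompositions into separable invariant subspaces. In a related direction, Fonf, Lajara, Troyanski and Zanco~\cite{FLTZ19} enlarge suitable closed subspaces that meet $\cR$ trivially to subspaces whose orthogonal complement does so as well. Closed subspaces that avoid an operator range are also a familiar theme in Banach and Fr\'echet spaces; see~\cite{KT11} and the references there.

Our proof also passes through a subspace $Z$ as above, in the form of the range of an isometry $V$, and we do not claim this intermediate condition as new. The simplification lies in the two steps on either side of it. The isometry is read off from a single orthonormal family, and the unitary operator is then given by the formula
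\[
    U=(I+S)(I-S)^{-1},\qquad S=VT^*-TV^*,
\]
where $\cR=\rg T$. We have not seen this choice of $S$ elsewhere. It removes the need for a normal form of $\cR$, for an enlargement of $\cR$ and for a separable model. The operator $T$ need not be positive or injective, and Theorem~\ref{thm:vN} comes out as a consequence.

The note is organised as follows. Section~\ref{sec:dim} contains the one fact about dimension that we need. In Section~\ref{sec:or} we construct $U$ from $V$, and $V$ from the dimension condition. In Section~\ref{sec:main} we assemble the proof and record two consequences. No result from the papers mentioned above is used in the proofs.

Throughout, $H$ is a real or complex Hilbert space, $\Linop(H)$ is the algebra of bounded operators on $H$, and $\dim$ denotes the cardinality of an orthonormal basis. We write $\NN=\{1,2,\dots\}$. The axiom of choice is assumed. From set theory we use transfinite recursion and the identities $\kappa+\kappa=\aleph_0\cdot\kappa=\kappa$ for infinite cardinals $\kappa$.

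\section{Comparing dimensions}\label{sec:dim}

The following standard counting argument serves for both directions of the theorem. It takes the place of~\cite[Lemma~2.1]{tES16}.

\begin{lemma}\label{lem:count}
Let $K$ be a closed subspace and $F$ a subset of $H$. If $K\cap F^\perp=\{0\}$, then $\dim K\le\card F$.
\end{lemma}
\begin{proof}
If $F$ is finite, this holds because the linear map $x\mapsto(\scalar{x}{f})_{f\in F}$ is injective on $K$. Let $F$ be infinite and let $B$ be an orthonormal basis of $K$. By assumption $B$ is the union of the sets $\{b\in B:\scalar{b}{f}\ne0\}$ with $f\in F$. Each of them is countable by Bessel's inequality. So $\card B\le\aleph_0\cdot\card F=\card F$.
\end{proof}

\section{Disjoint operator ranges}\label{sec:or}

We first show that an injective operator whose range avoids $\cR$ can be turned into a unitary operator that moves $\cR$ off itself. This step is independent of any dimension condition.

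\begin{proposition}\label{prop:cayley}
Let $T,V\in\Linop(H)$ and $\cR=\rg T$. Suppose that $V$ is injective and $\rg V\cap\cR=\{0\}$. Set $S:=VT^*-TV^*$. Then $U:=(I+S)(I-S)^{-1}$ is unitary and $U\cR\cap\cR=\{0\}$.
\end{proposition}
\begin{proof}
Since $S^*=-S$, one has $\norm{(I\pm S)z}^2=\norm{z}^2+\norm{Sz}^2$ for all $z\in H$. So $I+S$ and $I-S$ are bounded below. As they are adjoint to each other, both are invertible, and the same identity shows that $U$ is unitary.

Suppose that $x\in\cR$ and $Ux\in\cR$. With $z:=(I-S)^{-1}x$ one has $x=z-Sz$ and $Ux=z+Sz$. Hence $z\in\cR$ and $Sz\in\cR$. Therefore
\[
    VT^*z=Sz+TV^*z\in\cR,
\]
and the assumptions on $V$ give $T^*z=0$. Thus $z\in\cR\cap\cR^\perp$. So $z=0$ and $Ux=0$.
\end{proof}

It remains to find $V$. The dimension condition enters only through the next lemma.

\begin{lemma}\label{lem:small}
Let $H$ be infinite-dimensional and $T\in\Linop(H)$. Suppose that $\dim K\le\dim K^\perp$ for all closed subspaces $K\subset\rg T$. Let $\eps>0$ and let $F\subset H$ with $\card F<\dim H$. Then there is a unit vector $e\in F^\perp$ with $\norm{T^*e}\le\eps$.
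\end{lemma}
\begin{proof}
Otherwise
\begin{equation}\label{eq:coercive}
    \scalar{TT^*x}{x}=\norm{T^*x}^2\ge\eps^2\norm{x}^2
\end{equation}
for all $x\in F^\perp$. Then $TT^*$ is bounded below on $F^\perp$, so $K:=TT^*(F^\perp)$ is a closed subspace of $H$ contained in $\rg T$. Moreover, $K^\perp\cap F^\perp=\{0\}$ by~\eqref{eq:coercive}. The hypothesis and Lemma~\ref{lem:count} give $\dim K\le\dim K^\perp\le\card F$. Hence $\dim H\le2\card F<\dim H$, a contradiction.
\end{proof}

We now attach to each basis vector a sequence of directions along which the elements of $\rg T$ decay like $4^{-n}$, and we send the basis vector to a vector that decays only like $2^{-n}$. The recursion is modelled on the usual one for choosing disjoint subsets of large sets.

\begin{proposition}\label{prop:isometry}
Let $H$ and $T$ be as in Lemma~\ref{lem:small}. Then there is an isometry $V\in\Linop(H)$ with $\rg V\cap\rg T=\{0\}$.
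\end{proposition}
\begin{proof}
Let $(b_j)_{j\in J}$ be an orthonormal basis of $H$. The set $J\times\NN$ has cardinality $\dim H$, so it can be well-ordered in such a way that every element has fewer than $\dim H$ predecessors. Apply Lemma~\ref{lem:small} recursively along this order, with $F$ the set of vectors already chosen. This gives an orthonormal family $(e_{j,n})_{(j,n)\in J\times\NN}$ with $\norm{T^*e_{j,n}}\le4^{-n}$ for all $j$ and $n$. The formula
\[
    Vb_j:=\sqrt3\sum_{n=1}^\infty2^{-n}e_{j,n}
\]
defines an orthonormal family, and hence an isometry $V\in\Linop(H)$. If $x,y\in H$ and $Vx=Ty$, then
\[
    \sqrt3\,2^{-n}\abs{\scalar{x}{b_j}}=\abs{\scalar{Vx}{e_{j,n}}}=\abs{\scalar{y}{T^*e_{j,n}}}\le4^{-n}\norm{y}
\]
for all $j$ and $n$. Multiplying by $2^n$ and letting $n\to\infty$ yields $\scalar{x}{b_j}=0$ for all $j\in J$. So $x=0$.
\end{proof}

\section{Von Neumann's theorem in arbitrary dimension}\label{sec:main}

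We can now prove the theorem of ter Elst and Sauter. The argument for the easy implication \ref{en:U}$\Rightarrow$\ref{en:K} is essentially theirs.

\begin{theorem}[{\cite[Theorem~4.6]{tES16}}]\label{thm:main}
For an operator range $\cR$ in a Hilbert space $H$ the following two conditions are equivalent.
\begin{romanenum}
\item\label{en:U} Some unitary operator $U$ on $H$ satisfies $U\cR\cap\cR=\{0\}$.
\item\label{en:K} Every closed subspace $K$ of $H$ with $K\subset\cR$ satisfies $\dim K\le\dim K^\perp$.
\end{romanenum}
\end{theorem}
\begin{proof}
`\ref{en:U}$\Rightarrow$\ref{en:K}':
Let $F$ be an orthonormal basis of $K^\perp$. Then $UK\cap F^\perp=UK\cap K=\{0\}$. So $\dim K=\dim UK\le\card F=\dim K^\perp$ by Lemma~\ref{lem:count}.

`\ref{en:K}$\Rightarrow$\ref{en:U}':
If $H$ is finite-dimensional, then the choice $K=\cR$ gives $\dim\cR\le\dim\cR^\perp$, so some unitary operator maps $\cR$ into $\cR^\perp$. Otherwise write $\cR=\rg T$ with $T\in\Linop(H)$, take $V$ from Proposition~\ref{prop:isometry} and apply Proposition~\ref{prop:cayley}.
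\end{proof}

As in~\cite{tES16}, there is no restriction on the dimension of $H$, and $\cR$ may be closed or fail to be dense. Since the separable case was not used, the classical theorem is reproved as well.

\begin{proof}[Proof of Theorem~\ref{thm:vN}]
Let $H$ be the underlying space and $\cR:=D(A)=\rg(A+iI)^{-1}$. Suppose that a closed subspace $K\subset\cR$ violates Condition~\ref{en:K}. By separability $K^\perp$ is finite-dimensional, so $\cR=K\oplus(\cR\cap K^\perp)$ is closed. As $\cR$ is dense, $D(A)=H$, and $A$ is bounded by the closed graph theorem. This is a contradiction. So Theorem~\ref{thm:main} provides a unitary operator $U$ with $U\cR\cap\cR=\{0\}$. Then $D(U^*AU)\cap D(A)=U^*(\cR\cap U\cR)=\{0\}$.
\end{proof}

It is known that $U$ can be taken close to the identity; see~\cite[Corollary~4.9]{tES16}. The explicit formula gives this at once and also controls the operator $U-I$ in terms of $T$.

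\begin{corollary}
Let $H$ be infinite-dimensional, let $\cJ$ be a two-sided $*$-ideal of $\Linop(H)$, not necessarily closed, and let $T\in\cJ$. Suppose that $\cR=\rg T$ satisfies Condition~\ref{en:K} of Theorem~\ref{thm:main}. Then for all $\eps>0$ there is a unitary operator $U$ with $U\cR\cap\cR=\{0\}$, $U-I\in\cJ$ and $\norm{U-I}<\eps$.
\end{corollary}
\begin{proof}
Let $V$ be the isometry from Proposition~\ref{prop:isometry} and let $t>0$. Apply Proposition~\ref{prop:cayley} with $tV$ in place of $V$. Then $S\in\cJ$ and $U-I=2S(I-S)^{-1}\in\cJ$. Moreover, $\norm{U-I}\le2\norm{S}\le4t\norm{T}$, which is less than $\eps$ for small $t$.
\end{proof}

\end{document}
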